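\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Opp}{\operatorname{Opp}}
\newcommand{\ct}{\check\tau}
\newcommand{\cb}{\check b}
\numberwithin{equation}{section}

\begin{document}

\title[Lyapunov spectra of Euclidean buildings]{Lyapunov spectra of Euclidean buildings\\ via random chimneys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper extends the Guivarc'h--Raugi criterion for simplicity of the Lyapunov spectrum to all complete Euclidean buildings, whether or not they are algebraic, simplicial, or locally compact. The role of Zariski density is played by a condition on opposite chambers, which we call Schubert density. We first attach to a random walk a pair of opposite random chimneys. We then show that the Lyapunov vector is regular if and only if the group contains a strongly regular element. Finally, for locally compact buildings, we determine every vanishing Lyapunov gap, prove a central limit theorem under a second moment condition, and show that Schubert density is necessary for our conclusions. These results apply to all lattices on exotic buildings of types $\tilde C_2$ and $\tilde G_2$.
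\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In a Euclidean building $X$, the distance between two points is refined by a vector $\sigma(x,y)$ in a closed Weyl chamber. A random walk $Z_n=g_1\cdots g_n$ on a group of automorphisms of $X$ therefore has a vector-valued speed $\lambda=\lim\sigma(o,Z_no)/n$, called its \emph{Lyapunov vector}. For the building of $\mathrm{SL}_d$ over a valued field, the coordinates of $\lambda$ are the Lyapunov exponents of a product of random matrices. These exponents are distinct exactly when $\lambda$ is \emph{regular}, that is, lies on no wall. A basic problem is to decide when this happens.

For linear groups over local fields, the classical criteria are due to Guivarc'h and Raugi \cite{GR} and Goldsheid and Margulis \cite{GM}; see also \cite{BQbook}. Their proofs rely on linear representations and on compactness of the flag variety. A general building offers neither. In dimension two there are many \emph{exotic} buildings, which come from no algebraic group, and the limits of degenerating representations act on buildings which are not locally compact. Le Bars, L\'ecureux, and Schillewaert \cite{LLS} solved the problem for buildings of type $\tilde A_2$. To our knowledge, no such criterion was known for general buildings of the other types. We prove one in Theorem~\ref{thm:simple}, by an argument which is the same in all types.

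Our approach follows the boundary-theoretic strategy which Bader and Furman \cite{BF} developed for Lie groups. Where they use algebraic hulls, we use chimneys and the associated retractions, together with a theorem of Bader, Duchesne, and L\'ecureux \cite{BDL}. The future and the past of the walk determine two chimneys. We show that these are opposite, that the walk follows the flat which joins them, and that it has positive speed away from every wall crossing this flat.

\subsection{Lyapunov vectors and opposition}

Let $X$ be a complete Euclidean building with base point $o$, and let $\Gamma$ be a countable group acting on $X$ by isometries which preserve $\sigma$. A probability measure $\mu$ on $\Gamma$ is \emph{admissible} if its support generates $\Gamma$ as a semigroup and $\sum_g\mu(g)d(o,go)<\infty$. We do not assume that $\mu$ is symmetric. An element of $\Gamma$ is \emph{strongly regular} if it translates a geodesic line of regular direction. See Section~\ref{sec:prelim} for further terminology.

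\begin{definition}\label{def:dense}
The group $\Gamma$ is \emph{Schubert dense} if for all finite sets $\mathcal A$ and $\mathcal B$ of chambers at infinity, there is a $\gamma\in\Gamma$ such that every chamber of $\gamma\mathcal A$ is opposite every chamber of $\mathcal B$.
\end{definition}

In a flag variety, the flags which are not opposite a given flag form a union of Schubert divisors. Hence Zariski dense groups are Schubert dense.

\begin{thm}\label{thm:simple}
Let $X$ be any complete Euclidean building, let $\Gamma$ be Schubert dense, and let $\mu$ be admissible. Then the Lyapunov vector of $\mu$ is regular if and only if $\Gamma$ contains a strongly regular element. In this case, $Z_n$ is strongly regular with probability tending to $1$, and the space of chambers at infinity carries a unique $\mu$-stationary probability measure.
\end{thm}

When $\lambda$ is singular, we obtain a unique stationary measure on the simplices at infinity of the type of $\lambda$; see Proposition~\ref{prop:unique}. We also show that $\lambda\neq0$ unless $\Gamma$ fixes a point of $X$.

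In type $\tilde A_2$, every group without a finite orbit at infinity is Schubert dense, and we recover the simplicity theorem of \cite{LLS} for complete buildings. In type $\tilde C_2$ the absence of finite orbits is not enough; see Example~\ref{eg:C2}. Stationary measures were studied in type $\tilde A_2$ by Le Bars \cite{LeBars}, and for lattices and other groups with proximal dynamics on affine buildings by Ciobotaru and Le Bars \cite{CLB}. The relation between Lyapunov vectors and convergence to the boundary is treated by Parkinson and Woess \cite{PW}.

\subsection{Locally compact buildings}

More can be said if $X$ is locally compact. Write $\kappa(g)=\sigma(o,go)$ and $\check\mu(g)=\mu(g^{-1})$.

\begin{thm}\label{thm:proper}
Let $X$ be locally compact, let $\Gamma$ be Schubert dense, and let $\mu$ be admissible.
\begin{enumerate}
\item A simple root $\alpha$ satisfies $\alpha(\lambda)>0$ if and only if $\alpha\circ\kappa$ is unbounded on $\Gamma$.
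\item If $\sum_g\mu(g)d(o,go)^2<\infty$, then $(\kappa(Z_n)-n\lambda)/\sqrt n$ converges in law to a centered, possibly degenerate, Gaussian vector.
\end{enumerate}
\end{thm}

For Zariski dense subgroups of reductive groups over local fields, these statements are in \cite{BQbook,BQ}. Our proof of (2) uses the method of Benoist and Quint \cite{BQ}. For isotropic walks on the vertices of a building, where Hecke algebras are available, a central limit theorem is due to Parkinson \cite{Parkinson}.

The next result shows that our hypothesis is the right one.

\begin{thm}\label{thm:converse}
Let $X$ be locally compact and let $\mu$ be admissible. The following are equivalent.
\begin{enumerate}
\item The group $\Gamma$ is Schubert dense and contains a strongly regular element.
\item The Lyapunov vector is regular, and each of $\mu$ and $\check\mu$ has a unique stationary probability measure on the space of chambers at infinity.
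\end{enumerate}
\end{thm}

\subsection{Examples}

In Section~\ref{sec:examples} we verify the hypotheses of Theorem~\ref{thm:simple} for several classes of groups. Recall that a simplicial building is \emph{regular} if panels of the same type lie in the same number of alcoves. This is automatic for thick irreducible affine buildings of dimension at least two.

\begin{corollary}\label{cor:lattice}
Let $\Gamma$ be a lattice, uniform or not, on a thick, regular, locally finite affine building. Then every admissible measure on $\Gamma$ has a regular Lyapunov vector. If the measure has a finite second moment, then the central limit theorem holds.
\end{corollary}

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and states the results which we take from the literature.

\subsection{Euclidean buildings}\label{sec:buildings}

We use Euclidean buildings in the sense of Kleiner and Leeb \cite{KL}. These are complete $\mathrm{CAT}(0)$ spaces, equipped with their maximal apartment system. They include all simplicial affine buildings.

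Let $V$ be the model apartment, with finite Weyl group $W_0$ and longest element $w_0$. We assume that $W_0$ fixes no nonzero vector. Let $\alpha_i$, for $i\in I$, be the simple roots, let $C$ be the closed dominant chamber, and let $\iota=-w_0$ be the opposition involution. For $\theta\subseteq I$, put
\[
V_\theta=\{v\in V\mid \alpha_j(v)=0\text{ for all }j\notin\theta\}.
\]
The boundary $\partial X$ is a spherical building. We write $\partial_\theta X$ for its set of simplices of \emph{type $\theta$}, that is, those modeled on $C\cap V_\theta$. Thus $\partial_IX$ is the set of chambers, and $\partial_\emptyset X$ is a point. For $\tau\in\partial_\theta X$, let $\Opp(\tau)\subseteq\partial_{\iota\theta}X$ be the set of simplices opposite $\tau$, and let $Q(x,\tau)$ be the cone over $\tau$ with tip $x\in X$. Two simplices are \emph{transverse} if they are faces of opposite chambers. These chambers can then be chosen in any apartment containing both simplices.

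We will use the following standard facts; see \cite[Section 4]{KL} and \cite{Parreau}.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} We have $|\sigma(x,y)-\sigma(x',y')|\le d(x,x')+d(y,y')$ and $\sigma(y,x)=\iota\sigma(x,y)$.
\item\label{B2} The space of directions at a point is a spherical building modeled on $W_0$. The angle between two rays of given types thus takes finitely many values. If the angle is zero, then the rays initially coincide.
\item\label{B3} Every flat lies in an apartment.
\item\label{B4} Let $\tau\in\partial_\theta X$ and $\ct\in\Opp(\tau)$. The union $P(\ct,\tau)$ of the apartments containing both simplices at infinity is closed and convex. It splits as $V_\theta\times Y$, where $Y$ is a Euclidean building whose boundary is the link of $\tau$. If $\check\xi$ and $\xi$ are antipodal interior points of $\ct$ and $\tau$, then $z\in P(\ct,\tau)$ if and only if $\angle_z(\check\xi,\xi)=\pi$.
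\end{enumerate}
Along a ray to $\xi$, the angle in \ref{B4} increases to $\pi$. By \ref{B2}, every such ray eventually lies in $P(\ct,\tau)$.

Let $r_{x,\xi}$ be the unit speed ray from $x$ to $\xi$. The cone topology on $\partial X$ is induced by the metric
\[
\varrho_x(\xi,\xi')=\int_0^\infty d\big(r_{x,\xi}(t),r_{x,\xi'}(t)\big)e^{-t}\,dt\le2 .
\]
By convexity of the distance function, $\varrho_x$ and $\varrho_{x'}$ are uniformly equivalent, with a modulus depending only on an upper bound for $d(x,x')$. We transfer these metrics to $\partial_\theta X$ using barycenters. By \ref{B2}, a sequence $\tau_n$ converges to $\tau$ if and only if the cones $Q(x,\tau_n)$ and $Q(x,\tau)$ eventually agree on every ball about $x$. If $X$ is locally compact, then $\partial_\theta X$ is compact.

\begin{lemma}\label{lem:contract}
Let $g_n$ be isometries with $g_no\to\eta\in\partial X$ and $g_n^{-1}o\to\check\eta\in\partial X$. If $\xi$ is antipodal to $\check\eta$, then $g_n\xi\to\eta$.
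\end{lemma}

\begin{proof}
Let $x$ lie on a line from $\check\eta$ to $\xi$. Then $\angle_{g_nx}(x,g_n\xi)=\angle_x(g_n^{-1}x,\xi)\to\pi$. By triangle comparison, the segment $[x,g_nx]$ and the ray from $x$ to $g_n\xi$ become uniformly close on bounded intervals.
\end{proof}

\subsection{Random walks and their boundaries}\label{sec:walks}

Fix an admissible measure $\mu$. Let $\Omega=\Gamma^\Z$ carry the measure $\mu^\Z$, with coordinates $g_n$ and left shift $T$. Put $Z_0=1$, and for $n\ge1$ put
\[
Z_n=g_1\cdots g_n,\qquad Z_{-n}=g_0^{-1}g_{-1}^{-1}\cdots g_{1-n}^{-1}.
\]
Let $(B,\nu)$ and $(\check B,\check\nu)$ be the Poisson boundaries of $\mu$ and $\check\mu$. The two halves of the path determine independent points $b\in B$ and $\cb\in\check B$, and $T$ replaces $(\cb,b)$ by $(g_1^{-1}\cb,g_1^{-1}b)$. The measure $Z_n\nu$ is the conditional law of $b$ given $g_1,\dots,g_n$, and similarly for $Z_{-n}\check\nu$. The measures $\nu$ and $\check\nu$ are quasi-invariant and ergodic. The actions of $\Gamma$ on these boundaries, and on their ergodic extensions, are amenable \cite{Zimmer}.

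Since $X$ need not be separable, we require measurable maps into metric spaces to have essentially separable range, and measures to have separable support. Since $\Gamma$ is countable, a property which holds almost everywhere on $B$, $\check B$, or $\check B\times B$ holds simultaneously at all translates of almost every point. Here the two factors may be translated independently.

\begin{thm}[Karlsson--Margulis \cite{KM}]\label{thm:KM}
Let $a=\lim d(o,Z_no)/n$. If $a>0$, then almost surely there is a point $\eta=\eta(b)\in\partial X$ with $d(Z_no,r_{o,\eta}(an))/n\to0$.
\end{thm}

The map $\eta$ is equivariant, so its type is almost surely constant. By \ref{B1}, the Lyapunov vector $\lambda=\lim\kappa(Z_n)/n$ exists and is deterministic, and $\eta$ has type $\lambda/|\lambda|$. The Lyapunov vector of $\check\mu$ is $\iota\lambda$. We write $\check\eta=\lim Z_{-n}o$.

\begin{lemma}\label{lem:coupling}
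Suppose that $\lambda\ne0$. Then $\eta$ and $\check\eta$ are almost surely antipodal. Moreover, there are random elements $W_n$ on $\Omega$, with the law of $Z_n$, such that $W_no\to\eta$ and $W_n^{-1}o\to\check\eta$ in probability.
\end{lemma}

\begin{proof}
We have $d(Z_{-n}o,Z_no)/n\to2|\lambda|$ in probability, so the Tits angle between $\eta$ and $\check\eta$ is $\pi$. Put $k=\lfloor n/2\rfloor$ and $W_n=Z_kZ_{k-n}^{-1}$. The pair $(Z_k,W_n)$ has the law of $(Z_k,Z_n)$. Since $Z_ko$ and $Z_no$ converge to the same boundary point, $W_no\to\eta$ in probability. The argument for $W_n^{-1}$ is the same.
\end{proof}

The next lemma is due to Bader and Furman \cite{BF}. We include its short proof.

\begin{lemma}\label{lem:BF}
Let $(M_b,d_b)_{b\in B}$ be metric spaces on which $\Gamma$ acts by isometries $M_b\to M_{\gamma b}$. Let $f(\cb,b)\in M_b$ be equivariant and measurable in $\cb$, with $d_b(f(\cb',b),f(\cb,b))$ jointly measurable. Then $f$ is essentially independent of $\cb$. In particular, $\Gamma$ is ergodic on $\check B\times B$.
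\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. For $\omega\in\Omega$ put $U(\omega)=\{\cb'\mid d_b(f(\cb',b),f(\cb,b))<\varepsilon\}$. By equivariance, $\check\nu(U(T^{-n}\omega))=(Z_{-n}\check\nu)(U(\omega))$. Fix $b$, and cover the range of $f(\cdot,b)$ by countably many balls of radius $\varepsilon/3$. Martingale convergence then shows that this quantity tends to $1$ almost surely. As $T$ preserves the measure, $\check\nu(U(\omega))=1$ almost surely. For the last claim, take $M_b=\{0,1\}$ and use the ergodicity of $B$.
\end{proof}

We need two further results. A \emph{measurable field} of complete $\mathrm{CAT}(0)$ spaces is a family of such spaces together with countably many sections, which are dense in each fiber and have measurable mutual distances.

\begin{thm}[Bader--Duchesne--L\'ecureux {\cite[Theorem 1.8]{BDL}}]\label{thm:BDL}
Let $\Gamma$ act by isometries on a measurable field of complete $\mathrm{CAT}(0)$ spaces of finite telescopic dimension, over an amenable ergodic $\Gamma$-space. Then there is an invariant measurable section of the field of boundaries, or an invariant measurable subfield of flats, possibly of dimension zero.
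\end{thm}

Closed convex subsets of Euclidean buildings have finite telescopic dimension.

\begin{thm}[Atkinson \cite{Atkinson}]\label{thm:Atkinson}
Let $T$ preserve a probability measure, and let $S_n$ be the Birkhoff sums of an integrable real function, with $S_n/n\to0$ almost surely. For every measurable set $E$ and almost every $\omega\in E$, there are infinitely many $n\geq1$ with $T^n\omega\in E$ and $|S_n(\omega)|\le1$.
\end{thm}

\section{Chimneys, retractions, and transversality}\label{sec:chimneys}

We define pointed chimneys in Section~\ref{sec:defchimney}. In Section~\ref{sec:vary} we show that the associated retractions are locally constant as the chimney varies. Section~\ref{sec:density} records the two consequences of Schubert density which drive the proofs.

\subsection{Chimneys and their retractions}\label{sec:defchimney}

Let $\tau\in\partial_\theta X$, and choose $\ct\in\Opp(\tau)$. Given $x\in X$, follow the ray from $x$ to the barycenter of $\tau$ until it is in $P(\ct,\tau)$, and then move back the same distance inside $P(\ct,\tau)$. This defines a $1$-Lipschitz retraction of $X$ onto $P(\ct,\tau)$, which we write as
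\[
(h_\tau,\pi_\tau)\colon X\longrightarrow V_\theta\times X_\tau .
\]
The two components do not depend on $\ct$. Indeed, $X_\tau$ is the metric quotient of $X$ for the pseudometric $\operatorname{dist}(Q(x,\tau),Q(y,\tau))$. The map $h_\tau$ is defined up to an additive constant, and for a unit vector $v\in C\cap V_\theta$, the function $-\langle v,h_\tau\rangle$ is the Busemann function of the point of $\tau$ of type $v$. An element $\gamma\in\Gamma$ therefore induces an isometry $X_\tau\to X_{\gamma\tau}$, and it preserves differences of values of $h$. On an apartment having $\tau$ at infinity, $\pi_\tau$ is the orthogonal projection along the span of $\tau$.

\begin{definition}
A \emph{pointed chimney of type $\theta$} is a pair $(\tau,y)$ with $\tau\in\partial_\theta X$ and $y\in X_\tau$.
\end{definition}

Thus a pointed chimney of type $\emptyset$ is a point of $X$, and one of type $I$ is a chamber at infinity.

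\begin{remark}[Other notions of chimney]
Chimneys go back to Rousseau \cite{Rousseau}. If $X$ is simplicial, then replacing $y$ by an alcove of $X_\tau$ gives a chimney in the sense of Mili\'cevi\'c, Naqvi, Schwer, and Thomas \cite{MNST}. Their chimney retraction is obtained by composing $(h_\tau,\pi_\tau)$ with the retraction of $X_\tau$ centered at that alcove. We need only the first of these two steps.
\end{remark}

A simplex $\zeta$ of $\partial X_\tau$ corresponds to a simplex $\tau*\zeta$ of $\partial X$ which contains $\tau$. For any simplex $\tau'$ of $\partial X$, we write the combinatorial projection of $\tau'$ to $\tau$ as $\tau*p_\tau(\tau')$. In an apartment having both simplices at infinity, $\pi_\tau$ sends interior directions of $\tau'$ to interior directions of $p_\tau(\tau')$. If $\tau'$ has type $\theta'$ and is transverse to $\tau$, then
\begin{equation}\label{eq:nonempty}
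p_\tau(\tau')\ne\emptyset\quad\Longleftrightarrow\quad\iota\theta'\not\subseteq\theta .
\end{equation}

\subsection{Varying the chimney}\label{sec:vary}

Whenever $\tau$ and $\ct$ are opposite, we identify $X_\tau$ with $X_{\ct}$, since both are the second factor of $P(\ct,\tau)$.

\begin{lemma}\label{lem:local}
Fix $\ct\in\partial_{\iota\theta}X$. The set $\Opp(\ct)$ is open, and on this set the following hold.
\begin{enumerate}
\item The intersection of $P(\ct,\tau)$ with a given ball is locally constant in $\tau$.
\item For each $x\in X$, the point $\pi_\tau(x)\in X_{\ct}$ is locally constant in $\tau$.
\item For simplices $\zeta$ of $\partial X_{\ct}$ of a fixed type, $\tau*\zeta$ is continuous in $(\tau,\zeta)$.
\item For each face $\upsilon$ of $\ct$, the simplex $p_\upsilon(\tau)$ is continuous in $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\theta\ne\emptyset$. Fix $\tau\in\Opp(\ct)$ and $x\in X$. Let $r$ be the ray from $x$ to the barycenter of $\tau$, and choose $z=r(s)$ in $P(\ct,\tau)$. Given $t>0$, put $z'=r(s+t)$. For $\tau'$ close to $\tau$, the ray from $x$ to the barycenter of $\tau'$ agrees with $r$ beyond $z'$. By \ref{B4}, it then makes angle $\pi$ at $z$ with the ray to the barycenter of $\ct$. So $\tau'$ is opposite $\ct$, and $z,z'\in P(\ct,\tau')$. Both $\pi_\tau(x)$ and $\pi_{\tau'}(x)$ are identified with $\pi_{\ct}(z)$. This proves openness and (2).

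For (1), let $q\in P(\ct,\tau)$ with $d(q,z)\le R$, and take $t$ much larger than $R$. In an apartment of $P(\ct,\tau)$ containing $z'$ and $q$, the direction from $z'$ to $q$ is close to the barycenter of $\ct$. Hence $q\in Q(z',c)$ for some chamber $c\supseteq\ct$. This sector also lies in $P(\ct,\tau')$, which is convex, contains $z'$, and has $c$ at infinity. The argument is symmetric in $\tau$ and $\tau'$, which proves (1).

The product coordinates on the two parallel sets are given by the same map $(h_{\ct},\pi_{\ct})$. So the cones $Q(z,\tau*\zeta)$ and $Q(z,\tau'*\zeta)$ agree up to radius $R$ for every $\zeta$, and (3) follows. Finally, the ray from $z$ to the barycenter of $\tau'$ lies in an apartment having $\upsilon$ at infinity. If $\upsilon\neq\ct$, then $\pi_\upsilon$ maps it affinely onto a ray of fixed type which ends in the interior of $p_\upsilon(\tau')$. The initial segment $\pi_\upsilon([z,z'])$ is independent of $\tau'$, which gives (4).
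\end{proof}

\subsection{Consequences of Schubert density}\label{sec:density}

Assume that $\Gamma$ is Schubert dense. A \emph{boundary map of type $\theta$} is an equivariant measurable map from $B$, or from $\check B$, to the set of finite nonempty subsets of $\partial_\theta X$. By ergodicity, the cardinality of its values is constant.

\begin{lemma}\label{lem:transverse}
Let $\Phi$ and $\check\Phi$ be boundary maps on $B$ and $\check B$, of any types. Then almost surely every simplex in $\Phi(b)$ is transverse to every simplex in $\check\Phi(\cb)$.
\end{lemma}

\begin{proof}
Let $E\subseteq\check B\times B$ be the set where this holds. By Schubert density, the countably many sets $\{(\cb,b)\mid(\cb,\gamma b)\in E\}$ cover almost all of $\check B\times B$. So $E$ is not null. It is invariant, and hence conull by Lemma~\ref{lem:BF}.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $\upsilon$ and $\tau$ be simplices of $\partial X$, and let $L$ be a finite set of nonempty simplices of $\partial X_\upsilon$. Then $p_\upsilon(\gamma\tau)\notin L$ for some $\gamma\in\Gamma$.
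\end{lemma}

\begin{proof}
Choose chambers $c\supseteq\tau$ and $d_\zeta\supseteq\upsilon*\zeta$ for $\zeta\in L$. Choose $\gamma$ so that $\gamma c$ is opposite every $d_\zeta$. In the link of $\upsilon$, the projection of $\gamma c$ is opposite $d_\zeta$, and so it does not contain $\zeta$. It does contain $p_\upsilon(\gamma\tau)$.
\end{proof}

\section{Simplicity of the Lyapunov spectrum}\label{sec:simple}

The main result of this section is Theorem~\ref{thm:type}, which identifies the type of the Lyapunov vector with the type of a random chimney. We construct this chimney in Section~\ref{sec:random}, prove the theorem in Section~\ref{sec:flat}, and deduce Theorem~\ref{thm:simple} in Section~\ref{sec:regular}. Unless stated otherwise, $\Gamma$ is Schubert dense.

\subsection{Random chimneys}\label{sec:random}

Boundary maps of type $\emptyset$ exist trivially. Let $\theta$ be maximal among the types of boundary maps on $B$, and let $\check\theta$ be maximal among the types of boundary maps on $\check B$.

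\begin{prop}\label{prop:chimney}
There is a boundary map $\Phi$ on $B$ of type $\theta$, together with an equivariant measurable choice of points $y(b,\tau)\in X_\tau$ for $\tau\in\Phi(b)$.
\end{prop}

\begin{proof}
Start with any boundary map $\Phi$ of type $\theta$, and let $B'=\{(b,\tau)\mid\tau\in\Phi(b)\}$. This finite extension of $B$ has finitely many ergodic components, and each one projects onto $B$. After shrinking $\Phi$, we may assume that $B'$ is ergodic. It is also amenable.

Let $Y_{(b,\tau)}\subseteq X_\tau$ be the closed convex hull of $\pi_\tau(\Gamma o)$. The iterated midpoints of the points $\pi_\tau(\gamma o)$ are dense in it. By Lemma~\ref{lem:local}(2), their mutual distances are locally constant in $\tau$. We therefore have a measurable field on which $\Gamma$ acts, and Theorem~\ref{thm:BDL} applies.

Suppose that it provides a boundary point, or a flat of positive dimension. In the first case, take the simplex $\zeta$ of $\partial X_\tau$ whose interior contains this point. In the second case, \ref{B3} shows that the boundary sphere of the flat meets only finitely many open simplices. Take those simplices $\zeta$ whose interiors meet this sphere in a set with nonempty interior. By ergodicity, the set of types of these simplices is constant, and we keep the simplices of one type. In both cases, the simplices $\tau*\zeta$, for $\tau\in\Phi(b)$, form a finite set which depends equivariantly on $b$. It depends measurably on $b$ by Lemma~\ref{lem:local}(2) and (3), since the essential range of $\Phi$ is covered by countably many sets $\Opp(\ct)$.

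This contradicts the maximality of $\theta$. Hence Theorem~\ref{thm:BDL} provides flats of dimension zero, and these are the required points.
\end{proof}

In the same way we obtain $\check\Phi$ and $\check y(\cb,\ct)$ on $\check B$. Let $m$ be the average over $b$ of the uniform measure on $\Phi(b)$, and define $\check m$ similarly. Both measures are quasi-invariant.

\begin{prop}\label{prop:opposite}
We have $\check\theta=\iota\theta$. Hence almost surely every simplex in $\Phi(b)$ is opposite every simplex in $\check\Phi(\cb)$.
\end{prop}

\begin{proof}
Suppose that $\iota\check\theta\not\subseteq\theta$. By Lemma~\ref{lem:transverse} and \eqref{eq:nonempty},
\[
f(\cb,b)=\{p_\tau(\ct)\mid\tau\in\Phi(b),\ \ct\in\check\Phi(\cb)\}
\]
is a finite set of nonempty simplices of a fixed type in the disjoint union of the $\partial X_\tau$. Give $\partial X_\tau$ the metric $\varrho_{y(b,\tau)}$, put distinct components at distance $2$, and use the Hausdorff metric on finite sets. These metrics are equivariant. By Lemma~\ref{lem:BF}, $f$ does not depend on $\cb$. So for a typical $b$ and $\tau\in\Phi(b)$, the map $p_\tau$ takes finitely many values on a set of full $\check m$-measure. By quasi-invariance, this set contains a whole $\Gamma$-orbit, contradicting Lemma~\ref{lem:spread}. Thus $\iota\check\theta\subseteq\theta$, and the reverse inclusion follows by symmetry.
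\end{proof}

\subsection{The flat between two chimneys}\label{sec:flat}

Let $\hat\Omega$ be the set of triples $\hat\omega=(\omega,\ct,\tau)$ with $\ct\in\check\Phi(\cb)$ and $\tau\in\Phi(b)$, with the uniform measure on the fibers over $\Omega$. The map
\[
\hat T(\omega,\ct,\tau)=(T\omega,g_1^{-1}\ct,g_1^{-1}\tau)
\]
preserves this probability measure. By Proposition~\ref{prop:opposite}, we may define
\[
F=V_\theta\times\{y(b,\tau)\}\subseteq P(\ct,\tau),\qquad R_n=d(Z_no,F),\qquad S_n=h_\tau(Z_no)-h_\tau(o).
\]
By equivariance, $R_n=R_0\circ\hat T^n$, and the $S_n$ are the Birkhoff sums of $S_1$. The function $S_1$ is integrable, since $|S_1|\le d(o,g_1o)$. Let $x_n$ be the point of $F$ nearest to $Z_no$. Identifying $F$ with $V_\theta$, we have
\begin{equation}\label{eq:track}
|x_n-x_0-S_n|\le R_0+R_n .
\end{equation}

\begin{thm}\label{thm:type}
Almost surely $S_n/n\to\lambda$. Moreover, $\theta=\{i\in I\mid\alpha_i(\lambda)>0\}$.
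\end{thm}

\begin{proof}
\emph{Step 1: The limit is $\lambda$.} By the ergodic theorem, $S_n/n$ converges to some $\ell=\ell(\hat\omega)\in V_\theta$. By recurrence, $R_n$ is bounded along a subsequence. So \eqref{eq:track} gives $|\ell|=|\lambda|$, and we may assume that $\lambda\ne0$. It also shows that $\eta(b)$ is the point of $\partial F$ in direction $\ell$.

The simplex whose interior contains $\eta(b)$ defines a boundary map. By Lemma~\ref{lem:transverse}, it is transverse to $\ct$. Identify an apartment containing $F$ with $V$, so that $\tau$ is a face of $C$. Transversality to $\ct$ says that $\ell$ lies in a chamber $wC$ containing $\tau$. Such a $w$ fixes $V_\theta$ pointwise, and hence $\ell\in C$. Since $\eta$ has type $\lambda/|\lambda|$, we conclude that $\ell=\lambda$. In particular, $\alpha_j(\lambda)=0$ for $j\notin\theta$.

\medskip\noindent
\emph{Step 2: A measure of spread.} Suppose now, for a contradiction, that $\alpha_i(\lambda)=0$ for some $i\in\theta$. Let $\upsilon$ be the face of $\ct$ of type $\iota(\theta\setminus\{i\})$. On $F$, the map $\pi_\upsilon$ collapses $V_{\theta\setminus\{i\}}=V_\theta\cap\ker\alpha_i$. By \eqref{eq:track}, there is a constant $K_0$, depending only on the root system, such that
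\begin{equation}\label{eq:project}
d\big(\pi_\upsilon(o),\pi_\upsilon(Z_no)\big)\le K_0\big(|\alpha_i(S_n)|+R_0+R_n\big).
\end{equation}

Let $N=|\Phi(b)|$. For a probability measure $m'$ on simplices of $\partial X_\upsilon$ of one type, and for $x\in X_\upsilon$, let $s(m',x)$ be the supremum of the numbers $\varepsilon\geq0$ such that every union of $N$ open $\varrho_x$-balls of radius $\varepsilon$ has measure at most $1-\varepsilon$. This is positive if the support of $m'$ has more than $N$ points.

Almost surely, $m$-almost every simplex is opposite $\ct$. By \eqref{eq:nonempty}, the measure $(p_\upsilon)_*m$ then lives on nonempty simplices of one type. By Lemma~\ref{lem:spread} and quasi-invariance, its support is infinite. Hence
\[
s(\hat\omega):=s\big((p_\upsilon)_*m,\ \pi_\upsilon(o)\big)>0
\]
almost surely. Applying $Z_n$ gives
\begin{equation}\label{eq:spread}
s(\hat T^n\hat\omega)=s\big((p_\upsilon)_*Z_nm,\ \pi_\upsilon(Z_no)\big).
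\end{equation}

\medskip\noindent
\emph{Step 3: Recurrence.} By martingale convergence, $Z_nm$ converges weakly to the uniform measure on $\Phi(b)$. The map $p_\upsilon$ is continuous on the open set $\Opp(\ct)\supseteq\Phi(b)$, by Lemma~\ref{lem:local}(4). So $(p_\upsilon)_*Z_nm$ converges weakly to a measure supported on at most $N$ points.

Choose $K$ so that $E=\{R_0\le K,\ s\ge1/K\}$ has positive measure. By Step 1 and Theorem~\ref{thm:Atkinson}, for almost every $\hat\omega\in E$ there are infinitely many $n$ with $\hat T^n\hat\omega\in E$ and $|\alpha_i(S_n)|\le1$. For these $n$, the points $\pi_\upsilon(Z_no)$ stay in a bounded set, by \eqref{eq:project}. The metrics based at these points are therefore uniformly equivalent to $\varrho_{\pi_\upsilon(o)}$, with a common modulus. It follows that the right side of \eqref{eq:spread} tends to $0$ along these $n$. The left side is at least $1/K$, which is the desired contradiction.
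\end{proof}

\begin{corollary}\label{cor:single}
The maps $\Phi$ and $\check\Phi$ are single-valued, and so they define pointed chimneys $(\tau(b),y(b))$ and $(\ct(\cb),\check y(\cb))$. There is a constant $D$ such that almost surely
\begin{equation}\label{eq:constant}
d\big(y(b),\check y(\cb)\big)=D\qquad\text{in }X_{\tau(b)}=X_{\ct(\cb)}.
\end{equation}
The laws of $\kappa(Z_n)-S_n$ form a tight family. If $\lambda=0$, then $\Gamma$ fixes a point of $X$.
\end{corollary}

\begin{proof}
If $\theta\neq\emptyset$, then $\eta(b)$ lies in the interior of every $\tau\in\Phi(b)$, so $\tau$ is unique. The same holds for $\check\Phi$. The distance in \eqref{eq:constant} is an invariant function on $\check B\times B$, and hence constant. By \eqref{eq:track}, the vector $x_n-x_0$ is dominant with probability tending to $1$. When it is, \ref{B1} gives $|\kappa(Z_n)-S_n|\le2(R_0+R_n)$, and the law of $R_n$ does not depend on $n$. Finally, if $\lambda=0$ then $\theta=\emptyset$. In that case \eqref{eq:constant} shows that a typical point $y(b)\in X$ has a bounded orbit, and the circumcenter of this orbit is fixed.
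\end{proof}

\subsection{Strongly regular elements and stationary measures}\label{sec:regular}

The next three propositions together prove Theorem~\ref{thm:simple}.

\begin{prop}\label{prop:regular}
If $\Gamma$ contains a strongly regular element, then $\lambda$ is regular.
\end{prop}

\begin{proof}
Let $g$ be strongly regular, with attracting chamber $c^+$ and repelling chamber $c^-$. Choose values $(\tau,y)$ and $(\ct,\check y)$ of the two random chimneys such that opposition and \eqref{eq:constant} hold for every translate of the first and every translate of the second. By Schubert density, we may translate them so that $\tau$ is transverse to $c^-$ and $\ct$ is transverse to $c^+$.

Apply Lemma~\ref{lem:contract} to a chamber which contains $\tau$ and is opposite $c^-$. It shows that $g^n\tau$ converges to the face of $c^+$ of type $\theta$, and this face is opposite $\ct$. By Lemma~\ref{lem:local}(2), the point $\pi_{g^n\tau}(o)\in X_{\ct}$ is eventually constant. By \eqref{eq:constant}, $g^ny$ is at distance $D$ from $\check y$. Hence
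\[
d\big(\pi_\tau(g^{-n}o),y\big)=d\big(\pi_{g^n\tau}(o),g^ny\big)
\]
is bounded for $n\geq0$. On the other hand, the points $g^{-n}o$ go to infinity at bounded distance from a regular ray in an apartment having $c^-$ and $\tau$ at infinity. On this apartment, $\pi_\tau$ is the projection along $V_\theta$. So $V_\theta$ contains a regular vector, which means that $\theta=I$. Now apply Theorem~\ref{thm:type}.
\end{proof}

The converse does not require Schubert density.

\begin{prop}\label{prop:generic}
Let $\Gamma$ be arbitrary. If $\lambda$ is regular, then $Z_n$ is strongly regular with probability tending to $1$.
\end{prop}

\begin{proof}
We use the elements $W_n$ of Lemma~\ref{lem:coupling}. The points $\eta$ and $\check\eta$ lie in the interiors of opposite chambers. Let $x$ be the point nearest to $o$ in the apartment which joins them. With probability tending to $1$, the directions at $x$ of $[x,W_nx]$ and $[x,W_n^{-1}x]$ lie in the interiors of the two corresponding opposite chambers in the space of directions. Their types are exchanged by $\iota$, so they are antipodal. The segments $W_n^k[x,W_nx]$, for $k\in\Z$, then form a local geodesic, and hence a geodesic line. This line is regular and is translated by $W_n$.
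\end{proof}

We will use the function $\phi(\tau)=\check m(\Opp(\tau))$ on $\partial_\theta X$. It is lower semicontinuous, since opposition is an open condition. Since $\check m$ is $\check\mu$-stationary,
\begin{equation}\label{eq:harmonic}
\phi(\tau)=\sum_g\mu(g)\phi(g\tau).
\end{equation}
If $\theta\neq\emptyset$, then Lemmas~\ref{lem:contract} and~\ref{lem:coupling} give
\begin{equation}\label{eq:attract}
\phi(\tau)=1\quad\Longrightarrow\quad W_n\tau\to\tau(b)\text{ in probability.}
\end{equation}

\begin{prop}\label{prop:unique}
The law $m$ of $\tau(b)$ is the unique $\mu$-stationary probability measure on $\partial_\theta X$.
\end{prop}

\begin{proof}
Let $m'$ be stationary. By \eqref{eq:harmonic}, we have $\sum_g\mu(g)\int(\phi(g\tau)-\phi(\tau))^2\,dm'(\tau)=0$. So $\phi$ is constant on the orbit of $m'$-almost every $\tau$. Fix such a $\tau$. The number $\phi(Z_{-n}^{-1}\tau)$ is the conditional probability that $\ct(\cb)$ is opposite $\tau$, given $g_0,\dots,g_{1-n}$. It converges to $0$ or $1$, so $\phi(\tau)\in\{0,1\}$. If $\phi$ vanished on $\Gamma\tau$, then a typical $\ct(\cb)$ would be opposite no translate of $\tau$, contrary to Schubert density. Thus $\phi=1$ almost everywhere for $m'$. By \eqref{eq:attract}, $m'=\mu^{*n}*m'$ converges to $m$.
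\end{proof}

\section{Locally compact buildings}\label{sec:proper}

Throughout this section $X$ is locally compact. We prove the two parts of Theorem~\ref{thm:proper} in Sections~\ref{sec:roots} and~\ref{sec:clt}, and Theorem~\ref{thm:converse} in Section~\ref{sec:converse}.

\subsection{Bounded and unbounded roots}\label{sec:roots}

\begin{proof}[Proof of Theorem~\ref{thm:proper}(1)]
By Theorem~\ref{thm:type}, it suffices to show that $\kappa(\Gamma)$ lies within bounded distance of $V_\theta$.

Fix a typical value $(\ct,\check y)$ of the backward chimney. By Schubert density, the open sets $\Opp(\gamma\ct)$ cover the compact space $\partial_\theta X$. On each of them, the function $\tau\mapsto d(\pi_\tau(o),\gamma\check y)$ is locally constant. So \eqref{eq:constant} gives a constant $K$ with $d(\pi_{\tau(b)}(o),y(b))\le K$ almost surely. Choose $b_0$ such that this holds on the whole orbit of $b_0$, and put $\mathcal O=\Gamma\tau(b_0)$. By equivariance,
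\begin{equation}\label{eq:bounded}
d\big(\pi_\tau(g^{-1}o),\pi_\tau(o)\big)\le2K\qquad\text{for all }g\in\Gamma\text{ and }\tau\in\mathcal O.
\end{equation}

Every chamber $c$ is opposite a chamber containing some $\tau\in\mathcal O$. By Lemma~\ref{lem:local}(1) and the compactness of $\partial_IX$, there is a constant $K'$ such that we can always arrange for the apartment joining these two chambers to contain a point $o'$ with $d(o,o')\le K'$.

Given $g\in\Gamma$, apply this to a chamber $c$ with $g^{-1}o\in Q(o,c)$. Identify the apartment with $V$, so that $o'=0$ and $c$ corresponds to $-C$. The point $-\kappa(g)$ of this apartment is then within distance $K'$ of $g^{-1}o$. By \eqref{eq:bounded}, $\operatorname{dist}(\kappa(g),V_\theta)\le2K+2K'$.
\end{proof}

\subsection{The central limit theorem}\label{sec:clt}

Assume that $\Gamma$ is Schubert dense and that $\mu$ has a finite second moment. By Corollary~\ref{cor:single}, we may also assume that $\lambda\neq0$. We use the following special case of \cite[Proposition 3.2]{BQ}.

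\begin{prop}[Benoist--Quint]\label{prop:BQ}
Let $M$ be a compact metrizable $\Gamma$-space with a unique $\mu$-stationary probability measure $m$. Let $\beta\colon\Gamma\times M\to\R$ be a continuous cocycle with $\sum_g\mu(g)\sup_x|\beta(g,x)|^2<\infty$, and let $\bar\beta$ be its mean for $\mu\times m$. Then for every $\varepsilon>0$,
\[
\sum_{n\geq1}\ \sup_{x\in M}\ \mu^{*n}\{g\mid|\beta(g,x)-n\bar\beta|>\varepsilon n\}<\infty .
\]
\end{prop}

\begin{lemma}\label{lem:integrable}
We have $\sup_{\tau\in\partial_\theta X}\int d(o,P(\ct,\tau))\,d\check m(\ct)<\infty$, where the integrand is infinite if $\ct$ is not opposite $\tau$.
\end{lemma}

\begin{proof}
Put $u_\tau=\langle\lambda,h_\tau\rangle/|\lambda|$ and $u_{\ct}=\langle\iota\lambda,h_{\ct}\rangle/|\lambda|$. These are the negatives of the Busemann functions of interior points $\xi\in\tau$ and $\check\xi\in\ct$. The cocycle $\beta(g,\tau)=u_\tau(o)-u_\tau(g^{-1}o)$ is continuous and is bounded by $d(o,go)$. Its mean for $\mu\times m$ is $\langle\lambda,\E S_1\rangle/|\lambda|=|\lambda|$. The same holds for the analogous cocycle on $\partial_{\iota\theta}X$ and the measure $\check\mu$. By Proposition~\ref{prop:unique}, we may apply Proposition~\ref{prop:BQ} to both.

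Fix $\tau$ and $0<\varepsilon<1$. Put $\ct=\ct(\cb)$, $x=Z_{-n}o$, and $a=n|\lambda|$. Consider the inequalities
\[
u_\tau(o)-u_\tau(x)\ge(1-\varepsilon)a,\qquad u_{\ct}(x)-u_{\ct}(o)\ge(1-\varepsilon)a,\qquad d(o,x)\le(1+\varepsilon)a .
\]
They fail with probability at most $\delta_n$, where $\sum\delta_n<\infty$ and $\delta_n$ is independent of $\tau$. For the first, this is Proposition~\ref{prop:BQ} applied to $Z_{-n}^{-1}$. For the second, apply it to $Z_{-n}$ and the independent point $Z_{-n}^{-1}\ct$. For the third, cut the walk into blocks of a fixed large length, and use the triangle inequality and the Hsu--Robbins law of large numbers.

Suppose that the three inequalities hold, and let $z=r_{o,\check\xi}(a)$. The function $t\mapsto d(x,r_{o,\check\xi}(t))^2-t^2$ is convex, with limiting slope $2(u_{\ct}(o)-u_{\ct}(x))$. Hence
\[
d(x,z)^2\le d(o,x)^2+a^2-2a\big(u_{\ct}(x)-u_{\ct}(o)\big)\le5\varepsilon a^2 .
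\]
The convex function $-u_\tau\circ r_{o,\check\xi}$ therefore has average slope at least $1-\varepsilon-\sqrt{5\varepsilon}$ on $[0,a]$. Its right derivative at $a$ is $-\cos\angle_z(\check\xi,\xi)$. By \ref{B2}, if $\varepsilon$ is small enough in terms of $\lambda$, then this angle is $\pi$, and so $z\in P(\ct,\tau)$. Thus $d(o,P(\ct,\tau))>n|\lambda|$ has probability at most $\delta_n$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proper}(2)]
Write $\tau=\tau(b)$ and $\ct=\ct(\cb)$. The map $H=h_\tau-w_0h_{\ct}\colon X\to V_\theta$ is $2$-Lipschitz and is constant on $P(\ct,\tau)$. Normalize it to vanish there, and put $G=H(o)$. By equivariance $G\circ T=H(g_1o)$, and so
\[
S_1+G-G\circ T=w_0\big(h_{\ct}(g_1o)-h_{\ct}(o)\big).
\]
By Lemma~\ref{lem:integrable}, $G$ is integrable, so both sides have mean $\E S_1=\lambda$. The right side depends only on the $g_j$ with $j\le1$.

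Let $\mathcal G_k$ be the $\sigma$-algebra generated by the $g_j$ with $j\ge k$, and put $\psi=\E[G\mid\mathcal G_1]$. Since $\ct$ is independent of $\mathcal G_1$, Lemma~\ref{lem:integrable} shows that $\psi$ is bounded. The random vector
\[
M=S_1-\lambda+\psi-\psi\circ T
\]
is thus square integrable and $\mathcal G_1$-measurable. As $\psi\circ T=\E[G\circ T\mid\mathcal G_2]$, we have
\[
\E[M\mid\mathcal G_2]=\E[S_1+G-G\circ T\mid\mathcal G_2]-\lambda=0 .
\]
Read in reverse order, the vectors $M\circ T^k$ form a stationary ergodic sequence of martingale differences. By the martingale central limit theorem \cite{Billingsley}, applied to each linear functional, $n^{-1/2}\sum_{k=0}^{n-1}M\circ T^k$ converges in law to a centered Gaussian vector. The sum differs from $S_n-n\lambda$ by a bounded amount, and $\kappa(Z_n)-S_n$ is tight by Corollary~\ref{cor:single}.
\end{proof}

\subsection{Necessity of Schubert density}\label{sec:converse}

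\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Theorem~\ref{thm:simple}, applied to $\mu$ and to $\check\mu$, shows that (1) implies (2).

Assume (2). Proposition~\ref{prop:generic} provides a strongly regular element. Let $\tau(b)$ and $\ct(\cb)$ now denote the chambers containing $\eta$ and $\check\eta$, with laws $m$ and $\check m$. By Lemma~\ref{lem:coupling}, they are almost surely opposite. Define $\phi$ as before; the proofs of \eqref{eq:harmonic} and \eqref{eq:attract} did not use Schubert density.

The lower semicontinuous function $\phi$ attains its minimum on a nonempty compact set, and this set is invariant by \eqref{eq:harmonic}. It therefore carries a stationary measure, which must be $m$. Since $\phi=1$ almost everywhere for $m$, we conclude that $\phi$ is identically $1$. By symmetry, every given chamber is almost surely opposite $\tau(b)$.

Now let $\mathcal A$ and $\mathcal B$ be finite sets of chambers. Almost surely $\tau(b)$ lies in the open set of chambers opposite all of $\mathcal B$. By \eqref{eq:attract}, this open set contains $W_n\mathcal A$ with probability tending to $1$.
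\end{proof}

\section{Examples}\label{sec:examples}

We first treat lattices, then compare types $\tilde A_2$ and $\tilde C_2$, and end with matrix groups.

\subsection{Lattices}

Let $X$ be a thick, regular, locally finite affine building. A \emph{lattice} is a group $\Gamma$ acting with finite alcove stabilizers such that $\sum1/|\Gamma_a|<\infty$, where $a$ runs over representatives of the orbits of alcoves. Corollary~\ref{cor:lattice} follows from the next result. Its proof is a closing argument of the kind used by Ballmann and Brin \cite{BB}.

\begin{prop}
A lattice is Schubert dense and contains a strongly regular element.
\end{prop}

\begin{proof}
Both properties pass to larger groups, so we may assume that $\Gamma$ preserves the Weyl distance $\delta$ between alcoves. Let $\mathcal A$ and $\mathcal B$ be finite sets of chambers at infinity. Every panel at infinity lies in infinitely many chambers. Hence any finite set of chambers has a common opposite, namely any chamber which maximizes the sum of the gallery distances to its members. Choose $c^-$ opposite all of $\mathcal A$, and then $c^+$ opposite all of $\mathcal B\cup\{c^-\}$.

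In the apartment joining $c^-$ to $c^+$, take an alcove $a_0$ and a translation $t$ in the affine Weyl group which points into the interior of $c^+$. Put $a_k=t^ka_0$. Then $w=\delta(a_k,a_{k+1})$ is a regular translation which does not depend on $k$, and $\ell(w^k)=k\ell(w)$ for $k\geq0$.

Consider the Markov chain which moves from an alcove $a$ to a uniformly chosen $a'$ with $\delta(a,a')=w$. Since $X$ is regular, the counting measure is stationary. The induced chain on $\Gamma$-orbits thus has the finite stationary measure $1/|\Gamma_a|$, and so all of its states are recurrent. For every $N$, we can therefore continue the sequence $a_{-N},\dots,a_N$ by steps of Weyl distance $w$ until it reaches $ga_{-N}$ for some $g\in\Gamma$.

Extend this sequence $g$-periodically. Since the lengths add, it lies on a bi-infinite minimal gallery, and hence in an apartment. The barycenters of its alcoves lie on a regular line, which is translated by $g$ and passes through the barycenters of $a_{-N}$ and $a_N$. So $g$ is strongly regular, and its repelling and attracting chambers tend to $c^-$ and $c^+$ as $N\to\infty$. For large $N$, they are opposite all of $\mathcal A$ and all of $\mathcal B$, respectively. By Lemma~\ref{lem:contract}, a large power of $g$ then satisfies Definition~\ref{def:dense}.
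\end{proof}

\subsection{Types $\tilde A_2$ and $\tilde C_2$}

\begin{example}\label{eg:A2}
Let $X$ have type $\tilde A_2$, so that $\partial X$ is a projective plane, and suppose that $\Gamma$ has no finite orbit in $\partial X$. We claim that $\Gamma$ is Schubert dense.

Take $\mu$ symmetric with $\mu(1)>0$, and let $Z_n'$ be an independent copy of $Z_n$. Fix a point $p$ and a line $L$. Their orbits are infinite, so the largest atom $\varepsilon_n$ in the laws of $Z_np$ and $Z_n'L$ tends to $0$. Let $q_n$ be the probability that $Z_np\in Z_n'L$. By two applications of the Cauchy--Schwarz inequality, two independent such points both lie on two independent such lines with probability at least $q_n^4$. In a projective plane this forces the two points or the two lines to coincide, so $q_n^4\le2\varepsilon_n$. Two chambers are opposite unless the point of one lies on the line of the other. Hence $(Z_n')^{-1}Z_n$ satisfies Definition~\ref{def:dense}, for given $\mathcal A$ and $\mathcal B$, with probability tending to $1$.

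If $\Gamma$ also has no fixed point in $X$, then $\lambda\ne0$ by Corollary~\ref{cor:single}. As $\mu$ is symmetric, $\lambda=\iota\lambda$, and so $\lambda$ is regular. Theorem~\ref{thm:simple} now gives regularity for every admissible measure, in agreement with \cite{LLS}.
\end{example}

\begin{example}\label{eg:C2}
Let $\Lambda$ be a nonabelian Schottky subgroup of $\mathrm{SL}_2(\mathbb Q_p)$. Embed $\Gamma=\Lambda\times\Lambda$ block diagonally in $\mathrm{Sp}_4(\mathbb Q_p)$, whose building has type $\tilde C_2$. No subgroup of finite index in $\Gamma$ preserves a nonzero isotropic subspace, so $\Gamma$ has no finite orbit at infinity. Any pair of nontrivial elements of $\Lambda$ with different translation lengths is strongly regular. However, for $\mu=\mu_0\times\mu_0$ the two factors have the same speed, and so $\lambda$ is singular. Thus Example~\ref{eg:A2} has no analog in type $\tilde C_2$.
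\end{example}

\subsection{Matrices over valued fields}

Let $K$ be any field with a non-Archimedean absolute value, such as $\mathbb C((t))$ or $\mathbb C_p$. Let $\Gamma$ be a countable Zariski dense subgroup of $\mathrm{SL}_d(K)$. Over a spherically complete extension of $K$, the Bruhat--Tits building of $\mathrm{SL}_d$ is complete, and its chambers at infinity are the full flags. Definition~\ref{def:dense} imposes finitely many nonempty Zariski open conditions on $\gamma$, so $\Gamma$ is Schubert dense. Theorem~\ref{thm:simple} then says that the $d$ Lyapunov exponents of an admissible measure are distinct if and only if some element of $\Gamma$ has $d$ eigenvalues of distinct absolute values.

\end{document}
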